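\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\vol{vol}

\begin{document}

\title{On the denominators of Seshadri constants\\ of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which fractional parts the Seshadri constants on a given abelian surface can have. For the self-product of an elliptic curve with complex multiplication we give the complete answer: they are exactly the fractions with odd denominator, unless the discriminant is $-3$ or $-4$, where only integers occur, or $-7$, where exactly the denominators prime to $14$ occur. For arbitrary abelian surfaces of Picard number at least three we prove a local--global principle: apart from finitely many N\'eron--Severi lattices, $q$ is the denominator of a Seshadri constant if and only if $-1$ is a self-intersection number modulo~$q$.
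\end{abstract}

\section{Introduction}

The \emph{Seshadri constant} of an ample line bundle $L$ on a complex abelian surface $X$ is
\[
\eps(L)=\inf_C\frac{L\cdot C}{\mult_0C}\,,
\]
where $C$ runs through the irreducible curves containing the origin. It is a rational number by a theorem of Bauer and Szemberg \cite{BSz}. Bauer \cite{Bauer} computed it in Picard number one, and Schmidt \cite{Schmidt2}, building on \cite{BSchmidt}, gave an algorithm that computes it for any given $L$ from the N\'eron--Severi lattice.

Work on the set of all values $\eps(L)$ on a fixed surface has concentrated on integrality. Bauer and Schulz \cite{BSchulz} found only integers on $E\times E$ when $\End(E)$ is $\Z$, $\Z[i]$ or $\Z[\frac12(1+i\sqrt3)]$. Bauer, Grimm and Schmidt \cite[Thm.~1]{BGS} proved that for every other elliptic curve $E$ some Seshadri constant on $E\times E$ is not an integer. Schmidt \cite{Schmidt1} settled the same question for products of isogenous curves without complex multiplication (see also \cite{Thesis}). These theorems do not say which fractions occur. Our first result determines them on the surfaces of \cite{BGS}.

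\begin{introtheorem}\label{thm:cm}
Let $E$ be an elliptic curve with complex multiplication, and let $a/q$ be a fraction in lowest terms, $q\ge1$. There is an ample line bundle $L$ on $E\times E$ with $\eps(L)\equiv a/q \pmod\Z$ if and only if
\begin{itemize}
\item[\rm(a)] $q=1$, when $\End(E)=\Z[i]$ or $\End(E)=\Z[\frac12(1+i\sqrt3)]$;
\item[\rm(b)] $q$ is prime to $14$, when $\End(E)=\Z[\frac12(1+i\sqrt7)]$;
\item[\rm(c)] $q$ is odd, in all other cases.
\end{itemize}
\end{introtheorem}

Case (c) illustrates a general principle. Write $\rho$ for the Picard number of $X$ and $d$ for the absolute value of the discriminant of $\NS(X)$. We call a positive integer $q$ a \emph{denominator on $X$} if it is the denominator, in lowest terms, of $\eps(L)$ for some ample line bundle $L$.

\begin{introtheorem}\label{thm:large}
Let $X$ be an abelian surface with $\rho\ge3$ and $d\ge10^7$. For every positive integer $q$ the following are equivalent:
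\begin{itemize}
\item[\rm(i)] $q$ is a denominator on $X$.
\item[\rm(ii)] For every $a\in\Z$ there is an ample line bundle $L$ with $\eps(L)\equiv a/q\pmod\Z$.
\item[\rm(iii)] There is a class $D\in\NS(X)$ with $D^2\equiv-1\pmod q$.
\end{itemize}
\end{introtheorem}

Since self-intersection numbers are even, (iii) forces $q$ to be odd. On a product of elliptic curves it says nothing more. The bound on $d$, which we have not optimized, excludes only finitely many lattices. Theorem~\ref{thm:cm} shows that some lattices have to be excluded. The next result limits what can go wrong for them.

\begin{introtheorem}\label{thm:all}
Let $X$ be an abelian surface with $\rho\ge3$ and $d>4$. Then conditions {\rm(i)--(iii)} hold for every $q$ prime to $6d$.
\end{introtheorem}

The surfaces with $\rho\ge3$ and $d\le4$ are those on which all Seshadri constants are integers by \cite{BSchulz,Schmidt1} (Remark~\ref{rem:small}). One cannot replace $6d$ by $2d$ (Example~\ref{ex:apollo}), and Theorem~\ref{thm:large} fails for infinitely many lattices of rank two (Example~\ref{ex:rank2}). For $\rho\ge3$, what we leave open concerns only finitely many lattices, and for these only the $q$ having a factor in common with~$3d$.

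The proofs view the nef cone of the blow-up of $X$ at the origin as a chamber of a hyperbolic reflection group, and study its walls modulo $q$. For related links between nef cones and sphere packings see \cite{Dolgachev,Baragar}. Theorem~\ref{thm:large} comes from a spectral gap, a tool that was applied to arithmetic reflection groups in \cite{ABSW}. Theorems \ref{thm:cm} and~\ref{thm:all} use the arithmetic stabilizers of single walls, an idea familiar from Apollonian packings \cite{Sarnak}.

\section{Background}

We fix notation and state the known results on which we rely. Two analytic results, needed only for Theorem~\ref{thm:large}, are stated in Sect.~\ref{sec:large}.

\paragraph{\it The N\'eron--Severi lattice.}
The lattice $N=\NS(X)$ is even of signature $(1,\rho-1)$, with $\rho\le4$. Its primitive nef isotropic vectors are the classes of elliptic curves \cite[Prop.~2.3]{Kani}. Let $U$ be the even unimodular hyperbolic plane. For $X=E_1\times E_2$ one has
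\[
N=U\oplus K(-1),\qquad K=\Hom(E_1,E_2),\quad |k|^2=2\deg k .
\]
Every abelian surface with $\rho=4$ is such a product \cite{SM}. Every even hyperbolic lattice of rank at most three embeds primitively in $U^3$, and is therefore the N\'eron--Severi lattice of an abelian surface \cite{Morrison}.

\paragraph{\it Curves on the blow-up.}
The blow-up of $X$ at $0$ has N\'eron--Severi lattice
\[
\Lambda=N\oplus\Z,\qquad (D,m)\cdot(D',m')=D\cdot D'-mm' .
\]
The strict transform of a curve $C$ has class $(C,\mult_0C)$. The exceptional curve has class $e=(0,-1)$, so $(D,m)\cdot e=m$. By a \emph{root} we mean a vector $r=(D,m)\in\Lambda$ with $r^2=-1$. Then $D^2=m^2-1$, and $m$ is odd.
\begin{itemize}
\item[(C1)] For every root $r$, one of the classes $\pm2r$ is effective.
\item[(C2)] The class of an irreducible curve of negative self-intersection on the blow-up is a root or twice a root.
\end{itemize}
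Statement (C1) is the construction of Pell divisors in \cite{BSz}. Indeed, after a change of sign $D$ is nef, and the only non-trivial case is $m\ge3$. Then a totally symmetric bundle of class $2D$ has $m^2+1$ independent even sections, and vanishing to order $2m$ imposes at most $m^2$ conditions on them. Statement (C2) is clear for the exceptional curve and for elliptic curves. For the other curves it is shown in the proof of \cite[Thm.~2]{BGS}; see also \cite[Prop.~1.3]{BSchmidt}.

\paragraph{\it Quadratic forms.}
For a lattice $M$ we put $M_p=M\otimes\Z_p$. We write $O'$ for the group of isometries with determinant $1$ and trivial spinor norm. If $M$ is hyperbolic, $O'(M)$ preserves the positive cone. Let $M$ be indefinite of rank at least three.
\begin{itemize}
\item[(Q1)] $O'(M)$ is dense in $\prod_{p\in S}O'(M_p)$ for every finite set $S$ of primes \cite[104:4]{OM}.
\item[(Q2)] Every lattice in the spinor genus of $M$ is isometric to $M$ \cite[104:5]{OM}.
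\item[(Q3)] Let the rank be at least four, and let $c\ne0$ be an integer. Given $x_p\in M_p$ with $x_p^2=c$ for all $p$, there is $x\in M$ with $x^2=c$ arbitrarily close to finitely many prescribed $x_p$ \cite[Ch.~9, Thm.~1.5]{Cassels}.
\end{itemize}
If $v^2=v\cdot y=0$ and $y^2$ is divisible by $2$, the \emph{Eichler transformation}
\[
T_{v,y}(x)=x+(x\cdot y)v-(x\cdot v)y-\tfrac12y^2(x\cdot v)v
\]
is a unipotent element of $O'$, over $\Z$ as well as over $\Z_p$. In $\Lambda$ and $\Lambda_p$ it satisfies
\begin{equation}\label{eq:eichler}
T_{v,y}(e)\cdot e=-1-\tfrac12y^2(e\cdot v)^2 .
\end{equation}

\section{Denominators and negative curves}

The aim of this section is to turn our problem into one about roots. Let $\HH$ be the component of $\{z\in\Lambda\otimes\R : z^2=1\}$ that contains ample classes. It is a hyperbolic space of dimension $\rho$. Let $\Gamma$ be the group of isometries of $\Lambda$ preserving $\HH$. A root $r$ defines the reflection $s_r(x)=x+2(x\cdot r)r$ in $\Gamma$, with \emph{mirror} $r^\perp\cap\HH$. The mirrors form a locally finite family. They divide $\HH$ into closed \emph{chambers}, which $\Gamma$ permutes transitively. The mirrors of two roots $r\ne\pm r'$ meet if and only if $|r\cdot r'|<1$, that is, $r\cdot r'=0$. Otherwise their distance is $\operatorname{arcosh}|r\cdot r'|$.

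We call a root $r$ \emph{simple} if $r$ or $2r$ is the class of an irreducible curve. Examples are $e$ and the classes $(C,1)$ of elliptic curves. Distinct simple roots have non-negative product. In particular $m>0$ for all simple roots $(D,m)\ne e$.

\begin{lemma}\label{lem:chamber}
The set $P$ of nef classes in $\HH$ is a chamber. Its walls are the mirrors of the simple roots.
\end{lemma}

\begin{proof}
By (C2), $P$ is defined by the inequalities $z\cdot r\ge0$ with $r$ simple. Its interior consists of ample classes, and by (C1) these lie on no mirror. If $z$ is ample and $r$ is simple, then $z+(z\cdot r)r$ has positive square, is orthogonal to $r$, and has positive product with all other simple roots. So $r$ defines a wall.
\end{proof}

\begin{proposition}\label{prop:denom}
On any abelian surface, each of the conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:large} is equivalent to the existence of a simple root $(D,m)$ with $q\mid m$. They imply condition {\rm(iii)}.
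\end{proposition}

\begin{proof}
The case $q=1$ is trivial, so let $q>1$. Clearly (ii) implies (i). Suppose that $\eps(L)$ has denominator $q$. Then $\eps(L)\ne\sqrt{L^2}$. As $\eps(L)$ is the largest $t$ for which $(L,t)$ is nef, the class $(L,\eps(L))$ has positive square and is orthogonal to a simple root $(D,m)$. Hence $\eps(L)=L\cdot D/m$ and $q\mid m$.

Now let $(D,m)$ be simple with $q\mid m$. Then $D^2\equiv-1\pmod m$, which gives (iii). By Lemma~\ref{lem:chamber} there is a non-empty open cone of ample classes $L\in N\otimes\R$ for which $(L,L\cdot D/m)$ is nef, and on this cone $\eps(L)=L\cdot D/m$. The cone meets every coset of $mN$ in $N$. For $L\equiv-bD\pmod{mN}$ we get $\eps(L)\equiv b/m\pmod\Z$, and (ii) follows.
\end{proof}

\section{Surfaces of large discriminant}\label{sec:large}

This section contains the proof of Theorem~\ref{thm:large}, so $\rho\in\{3,4\}$. Roots with $q\mid m$ are provided by (Q3), and the problem is to find a simple one. We show that for large $d$ every root is congruent, up to sign, to a simple root.

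For $q\ge3$ let $\Gamma(q)$ be the group of elements of $\Gamma$ that act trivially on $\Lambda/q\Lambda$. Then $Y=\Gamma(q)\backslash\HH$ is a hyperbolic manifold of finite volume. We use two facts about it.

The first is the spectral gap $\lambda_1\ge(2\rho-3)/4$ for congruence quotients, due to Burger and Sarnak \cite{BuS}. It implies that every bounded Lipschitz function $f$ on $Y$ with mean zero satisfies
\begin{equation}\label{eq:gap}
\int_Y|\nabla f|^2\ \ge\ \frac34\int_Yf^2 .
\end{equation}

The second is Siegel's formula \cite{Siegel}, which for indefinite forms in at least four variables holds for each single class (see also \cite{BR}). Let $dx$ be the Lebesgue measure for which $\Lambda$ has covolume one, and let $\omega=dx/d(x^2)$ be the induced measure on the real quadric $x^2=-1$. Put
\[
\sigma=\prod_p\sigma_p,\qquad
\sigma_p=\lim_{k\to\infty}p^{-k\rho}\,\#\{x\in\Lambda/p^k\Lambda : x^2\equiv-1\bmod p^k\}.
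\]
Then for $t>0$ and any $z_0\in\HH$,
\begin{equation}\label{eq:siegel}
\frac1{\vol Y}\int_Y\#\{\text{roots }r : |r\cdot z|\le t\}\,dz=\sigma\cdot\omega\{x : |x\cdot z_0|\le t\}.
\end{equation}

\begin{lemma}\label{lem:sparse}
If $d\ge10^7$, then the points at distance at most $1$ from a mirror make up less than a third of the volume of $Y$.
\end{lemma}

\begin{proof}
In orthonormal coordinates with $z_0=(1,0)$, write the points of the quadric as $x=(\sinh\tau,\theta\cosh\tau)$ with $\theta\in S^{\rho-1}$. The hyperplane $x^\perp$ has distance $|\tau|$ from $z_0$, and $\omega=\frac1{2\sqrt d}\cosh^{\rho-1}\tau\,d\tau\,d\theta$. Each mirror belongs to two roots. So by \eqref{eq:siegel} the proportion in question is at most
\[
\frac{\sigma}{2\sqrt d}\,\vol(S^{\rho-1})\int_0^1\cosh^{\rho-1}\tau\,d\tau\ \le\ \frac{17\,\sigma}{\sqrt d}\,.
\]
We have $\sigma_2\le4$, since for given $D$ the congruence $m^2\equiv D^2+1\pmod{2^k}$ has at most four solutions. For odd $p$ let $s_p$ be the rank modulo $p$ of the form on $N$. By Hensel's lemma $\sigma_p$ is computed with $k=1$. The usual point count on quadrics gives
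\[
\sigma_p\le1+p^{-2}\ \text{ if }s_p\ge3,\qquad
\sigma_p\le1+p^{-1}\ \text{ if }s_p\in\{1,2\},\qquad
\sigma_p\le2\ \text{ if }s_p=0 .
\]
In the second case $p\mid d$, and in the third $p^3\mid d$. Let $d_p$ be the $p$-part of $d$. It follows that $\sigma_p\le(1+p^{-2})d_p^{1/8}$ for $p\ge7$, and that the same holds with an additional factor $\frac65$ for $p=3,5$. As $\prod_{p>2}(1+p^{-2})=12/\pi^2$, we obtain $\sigma\le8d^{1/8}$. Finally, $136\,d^{-3/8}<\frac13$ for $d\ge10^7$.
\end{proof}

\begin{proposition}\label{prop:transitive}
If $d\ge10^7$, then $\Gamma(q)$ acts transitively on the chambers for every $q\ge3$.
\end{proposition}

\begin{proof}
Let $f(z)$ be the minimum of $1$ and the distance from $z$ to the union of the mirrors. This function is $\Gamma$-invariant and $1$-Lipschitz. By Lemma~\ref{lem:sparse},
\[
\int_Y|\nabla f|^2<\tfrac13\vol Y\qquad\text{and}\qquad\int_Yf^2>\tfrac23\vol Y .
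\]
Write $f=f_1+\dots+f_h$, where each $f_i$ is supported on one $\Gamma(q)$-orbit of chambers. The $f_i$ are Lipschitz because $f$ vanishes on the mirrors. They are permuted transitively by $\Gamma$, which acts on $Y$ by isometries. If $h\ge2$, then $f_1-f_2$ therefore has mean zero and the same Rayleigh quotient as $f$. This quotient is less than $\frac12$, contradicting \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Prop.~\ref{prop:denom} it remains to construct, from (iii), a simple root with $q\mid m$. The number $q$ is odd, and we may assume $q\ge3$. For $p\mid q$, Hensel's lemma gives $D_p\in N_p$ with $D_p^2=-1$. Apply (Q3) with $x_p=(D_p,0)$ for these primes and $x_p=e$ for the others. This yields a root $x$ with $q\mid x\cdot e$. Its mirror is a wall of some chamber. By Prop.~\ref{prop:transitive} we have $x=\pm\gamma r$ with $\gamma\in\Gamma(q)$ and $r$ simple. Then $r\equiv\pm x\pmod{q\Lambda}$, so $q\mid r\cdot e$.
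\end{proof}

In Picard number two there is a further obstruction.

\begin{example}\label{ex:rank2}
Let $c$ be prime to $5$, and let $N$ be the binary lattice with form $4c^2(x^2+xy-y^2)$. Here $d=20c^4$, and (iii) holds for $q=5$. For a root with $m=2j+1>1$, the number $j(j+1)=D^2/4$ is a norm from $\Q(\sqrt5)$. So every prime $\equiv\pm2\pmod5$ divides it, and hence divides $j$, to an even power. This excludes $j\equiv2\pmod5$. Thus $5\nmid m$, and $5$ is not a denominator.
\end{example}

\section{Symmetries of the nef cone}

We now allow $d$ to be small and prove Theorem~\ref{thm:all}, in a form that will also yield Theorem~\ref{thm:cm}. We continue to assume $\rho\ge3$. Let $A\subset\Gamma$ be the stabilizer of $P$. It permutes the simple roots, and we look for $\alpha\in A$ with $q\mid\alpha e\cdot e$.

Call a root $u$ \emph{even} if $u^\perp$ is an even lattice. This means $x\cdot u\equiv x^2\pmod2$ for all $x\in\Lambda$. For $u=(D,m)$ it is equivalent to $D\cdot N\subset2\Z$. For instance, $e$ is even. The mirror of an even root meets no other mirror, so only one chamber borders it on each side. Consequently,
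\begin{equation}\label{eq:stab}
\text{the stabilizer in $\Gamma$ of an even simple root is contained in $A$.}
\end{equation}

For an odd prime $p$, let $V_p$ be the quotient of $\Lambda/p\Lambda$ by its radical. A bar denotes images in $V_p$. Its dimension is $s_p+1$, where $s_p$ is again the rank modulo $p$ of the form on $N$. We say that an odd prime $p$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $s_p\ge3$, and in case $p=3$ the space $N/3N$ contains $U\oplus\langle-2\rangle$;
\item[(G2)] there is an even simple root $u$ with $\bar u\ne\pm\bar e$.
\end{itemize}
We will use that, for odd $p$, a $\Z_p$-lattice whose form has rank at least two modulo $p$ represents all units.

\begin{lemma}\label{lem:witt}
Let $p$ be odd, and let $M$ be a $\Z_p$-lattice whose form has rank at least three modulo $p$. Then $O'(M)$ is transitive on the vectors whose square is a given unit.
\end{lemma}

\begin{proof}
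If $w^2=w'^2$ is a unit, then so is one of $(w\pm w')^2$. Hence one or two reflections take $w$ to $w'$. As $w^\perp$ represents all units, determinant and spinor norm can be corrected by reflections fixing $w$.
\end{proof}

\begin{proposition}\label{prop:good}
If all prime factors of $q$ are good, then $q$ is a denominator on $X$.
\end{proposition}

\begin{proof}
For $p\mid q$, let $B_p\subset O(\Lambda_p)$ be generated by the groups $O'(u^\perp\otimes\Z_p)$, where $u$ runs through the even simple roots. We claim that there is $\beta_p\in B_p$ with $\beta_pe\cdot e=0$.

Call $u\in\Lambda_p$ admissible if $u^2=-1$ and $O'(u^\perp)\subset B_p$. Even simple roots are admissible, and so are all vectors in $B_pe$. For admissible $u$ put $m=e\cdot u$ and $w=e+mu\in u^\perp$. Then
\[
w^2=m^2-1,\qquad ge\cdot e=gw\cdot w-m^2\quad\text{for }g\in O'(u^\perp).
\]
We start with $u$ as in (G2). All congruences in the next three steps are modulo $p$.

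\emph{Step 1: we may assume $m^2\not\equiv1$.} Otherwise $\bar w$ is isotropic, and it is non-zero by (G2). So $w$ lies in a unimodular hyperbolic plane in $u^\perp$, and this plane contains an isotropic vector $v$ with $v\cdot e=v\cdot w=1$. By (G1) and Witt's theorem in $V_p$, the complement of the plane in $u^\perp$ contains a vector $y$ with $y^2\not\equiv0$, and with $y^2\equiv-2$ if $p=3$. Replacing $y$ by $2y$ if necessary when $p\ge5$, we have $y^2\not\equiv0,-4$. By \eqref{eq:eichler}, $T_{v,y}(e)\cdot e\not\equiv\pm1$. We replace $u$ by $T_{v,y}(e)$.

\emph{Step 2: we may also assume $2m^2\not\equiv1$.} Otherwise choose $g\in O'(u^\perp)$ with $gw=-w$, by Lemma~\ref{lem:witt}. Then $ge\cdot e=1-2m^2\equiv0$, and we replace $u$ by $ge$.

\emph{Step 3.} Now $(1-2m^2)/(m^2-1)$ is a unit, so it is the square of a vector $y$ orthogonal to $u$ and $w$. The vector $w'=\frac{m^2}{m^2-1}w+y$ satisfies $w'^2=w^2$ and $w'\cdot w=m^2$. By Lemma~\ref{lem:witt} there is $\beta_p\in O'(u^\perp)$ with $\beta_pw=w'$. This proves the claim.

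Write $\beta_p$ as a product of elements of the generating groups $O'(u^\perp\otimes\Z_p)$. By (Q1), each factor is congruent modulo $q\Lambda_p$ to an element of $O'(u^\perp)$ that is congruent to the identity modulo $q\Lambda_\ell$ for the other primes $\ell\mid q$. These elements lie in $A$ by \eqref{eq:stab}. Multiplying them, we find $\alpha\in A$ with $\alpha\equiv\beta_p$ modulo $q\Lambda_p$ for all $p\mid q$. Then $\alpha e$ is a simple root with $q\mid\alpha e\cdot e$, and Prop.~\ref{prop:denom} applies.
\end{proof}

It remains to verify (G2). Our first tool is a nef class of square zero that is orthogonal to few roots.

\begin{lemma}\label{lem:cusp}
Let $v\in\Lambda$ be primitive, nef and isotropic. Let $j(v)$ be the number of pairs $\pm x$ of vectors of square $-1$ in the negative definite lattice $v^\perp/\Z v$. If $p$ is an odd prime with $p\nmid v\cdot e$ and $j(v)\le s_p-2$, then {\rm(G2)} holds.
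\end{lemma}

\begin{proof}
We have $v^\perp/\Z v=\langle-1\rangle^{j(v)}\oplus M$. Since $v$ and $e$ span a unimodular plane in $\Lambda_p$, this form has rank $s_p-1$ modulo $p$. So $M$ contains a vector whose square is even and prime to $p$. Lift it to $y\in v^\perp$. Then $T=T_{v,y}$ lies in $\Gamma$, and it fixes $v$ and every root orthogonal to $v$.

Consider the horoball $B=\{z\in\HH : z\cdot v<1\}$. It meets only mirrors of roots orthogonal to $v$, because a point $z$ on the mirror of $r$ satisfies
\[
z\cdot v=z\cdot\bigl(v+(v\cdot r)r\bigr)\ge|v\cdot r|
\]
by the index theorem. As $v$ is nef, $B$ contains an interior point $z$ of $P$. The points $z$ and $Tz$ lie in the convex set $B$, on the same side of every mirror that meets $B$. Hence $T\in A$, and $u=Te$ is an even simple root. We have $\bar u\ne\bar e$ by \eqref{eq:eichler}, and $\bar u\ne-\bar e$ because $T$ is unipotent.
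\end{proof}

Let $K_7$ and $K_{12}$ be the lattices with Gram matrices $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:elliptic}
Let $d>4$, and let $p$ be an odd prime with $s_p\ge3$. Then {\rm(G2)} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\rho=3$, and $X$ contains an elliptic curve $C$ with $C\cdot N\not\subset2\Z$.
\item[\rm(b)] $\rho=4$ and $N=U\oplus K(-1)$, where $p\nmid d$ if $K$ is $K_7$ or $K_{12}$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (b) let $C$ be an elliptic curve with class in $U$. In both cases $C\cdot N=n\Z$ with $n>0$ odd and prime to $p$: in (a) we have $n\mid d$ and $p\nmid d$, and in (b) we have $n=1$. We write $C$ also for $(C,0)$. Consider the simple root $r=(C,1)=C-e$ and the lattice $\Lambda_1=r^\perp$. Then $C\in\Lambda_1$ and $\Lambda_1\cdot C=n\Z$, and
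\[
x\cdot C=x\cdot e\equiv x^2\pmod2\qquad\text{for }x\in\Lambda_1 .
\]

Let $v\in\Lambda_1$ be isotropic with $v\cdot C>0$. We note that $v$ is nef as soon as $v\cdot r'\ge0$ for all roots $r'\in\Lambda_1$ with $r'\cdot C>0$. Indeed, suppose $v\cdot r'<0$ for a simple root $r'$. Then the mirror of $r'$ crosses the ray towards $v$ from a general point of $P\cap r^\perp$. So it meets the mirror of $r$, which gives $r'\in\Lambda_1$ and $r'\cdot C=r'\cdot e>0$. We note also that $j(v)=1$ if $v$ is primitive and orthogonal to no root of $\Lambda_1$.

\emph{First candidate.} For $f\in\Lambda_1$ with $f\cdot C=n$, put $v=2nf-f^2C$. It is isotropic with $v\cdot e=2n^2$, and its product with any root of $\Lambda_1$ is an odd multiple of $n$. If $v$ is nef, Lemma~\ref{lem:cusp} applies to the primitive vector on its ray, and we are done. Otherwise there is a root $r'\in\Lambda_1$ for which $m=r'\cdot C$ and $b=-r'\cdot v$ are positive multiples of $n$. The vectors $s_{r'}v=v-2br'$ and $C$ lie in the closed positive cone, so
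\[
0\le s_{r'}v\cdot C=2n^2-2bm .
\]
Hence $b=m=n$, and $s_{r'}v$ is proportional to $C$. This means $f\in r'+\Z C$.

We may therefore assume that every $f\in\Lambda_1$ with $f\cdot C=n$ differs from a root by a multiple of $C$. In particular $f^2\equiv-1\pmod{2n}$. Fix a root $r'\in\Lambda_1$ with $r'\cdot C=n$. For $k\in\Lambda_1\cap C^\perp$, comparing $f=r'+k$ with $f=r'-k$ gives $n\mid k\cdot r'$. So $k$ can be made orthogonal to $r'$ by adding a multiple of $C$. Thus
\[
\Lambda_1=(\Z C+\Z r')\oplus K(-1),\qquad d=n^2\det K,
\]
where $K$ is positive definite and $2n$ divides $|k|^2$ for all $k\in K$. In case (b) this is the given lattice $K$, up to isometry.

\emph{Second candidate.} Let $k\in K\setminus2K$ be shortest in its class modulo $2K$, and put
\[
v=8nr'+4nk+(4+|k|^2)\,C .
\]
Then $v^2=0$ and $v\cdot e=8n^2$. A root $r''\in\Lambda_1$ with $r''\cdot C>0$ has the form $ar'+k'+bC$, with $k'\in K$, $a>0$ odd and $2nab=a^2+|k'|^2-1$. Substituting this value of $b$, we find
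\[
v\cdot r''=\frac na\bigl(|2k'-ak|^2-4\bigr)\ \ge\ \frac na\bigl(|k|^2-4\bigr).
\]
If we can choose $k$ with $|k|^2>4$, then $v$ is nef and orthogonal to no root of $\Lambda_1$, and Lemma~\ref{lem:cusp} applies again.

In case (a) a generator $k$ of $K$ will do, since $|k|^2\le4$ would force $n=1$ and $d\le4$. In case (b) take a Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ of $K$ with $0\le2b\le a\le c$. The minima on the non-zero classes modulo $2K$ are $a$, $c$ and $a+c-2b$. As $d>4$, one of them exceeds $4$ unless $K$ is $K_7$ or $K_{12}$. For these two lattices take $|k|^2=4$. Then $v$ is still nef. Let $v_0$ be the primitive vector on its ray, with $v_0\cdot\Lambda=\delta\Z$. The lattice $v_0^\perp/\Z v_0$ has rank three and discriminant $d/\delta^2$ up to sign. As $d\in\{7,12\}$ is not a square, it is not unimodular. Hence $j(v_0)\le2=s_p-2$, and Lemma~\ref{lem:cusp} applies.
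\end{proof}

In the remaining case we use a descent, based on Kneser's neighbour construction.

\begin{proposition}\label{prop:nonelliptic}
Let $\rho=3$, and suppose that $C\cdot N\subset2\Z$ for all elliptic curves $C\subset X$, if there are any. Then {\rm(G2)} holds for all $p\nmid2d$.
\end{proposition}

\begin{proof}
Consider pairs of even roots $x,y$ with $\bar x\ne\pm\bar y$ in $V_p=\Lambda/p\Lambda$. Such pairs exist in the orbit $\Gamma e$, by Lemma~\ref{lem:witt} and (Q1). Choose one with $|x\cdot y|$ minimal and, subject to this, with the fewest mirrors separating the mirrors of $x$ and $y$. It suffices to show that no mirror separates them. For then both are walls of one chamber. Moving this chamber to $P$, we get two even simple roots that cannot both reduce to $\pm\bar e$.

Suppose that the mirror of a root $z$ separates them. We may assume $\bar z\ne\pm\bar x$. The mirror of $z$ is no farther from that of $x$ than the mirror of $y$ is, so $|x\cdot z|\le|x\cdot y|$. If $z$ were even, the pair $x,z$ would have fewer separating mirrors, against our choice. So $z$ is not even.

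Let $M=x^\perp$ and write $z=D+ax$ with $D\in M$. Then $D^2=a^2-1\equiv0\pmod8$, and $D\cdot f$ is odd for some $f\in M$. The plane spanned by $D$ and $f$ over $\Z_2$ is even, with determinant $\equiv-1\pmod8$. It is therefore isometric to $U\otimes\Z_2$, and
\[
M_2=\langle D,f\rangle\oplus M_0 .
\]
The same argument with $e$ in place of $x$ shows that $N_2$ contains $U\otimes\Z_2$.

Suppose $|a|=1$. Then $D$ is a non-zero isotropic vector, and $M\otimes\Q\simeq N\otimes\Q$ by Witt's theorem. So the conic defined by $N$ has a rational point, and its rational points are dense in its $\Q_2$-points. Approximating a primitive isotropic vector of $U\otimes\Z_2$, we obtain an elliptic curve $C$ with $C\cdot N\not\subset2\Z$. This is excluded.

Hence $|x\cdot z|=|a|>1$. The mirrors of $x$ and $y$ then have a common perpendicular segment, and the mirror of $z$ crosses it at an interior point. Therefore $|x\cdot z|<|x\cdot y|$. Put
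\[
M'=\{w\in M : w\cdot D\in2\Z\}+\Z\,\tfrac12D,\qquad\Lambda'=M'\oplus\Z x .
\]
The lattice $M'$ is even, and both $x$ and $z$ are even roots of $\Lambda'$. We have $\Lambda'_\ell=\Lambda_\ell$ for odd primes $\ell$, and $M_2'=\langle\frac12D,2f\rangle\oplus M_0\simeq M_2$. Since $\Lambda_2$ has the summand $(U\oplus\langle-1\rangle)\otimes\Z_2$, its rotations have as spinor norms all elements $2\eta$ with $\eta\in\Z_2^\times$, and hence all of $\Q_2^\times$. So $\Lambda'$ lies in the spinor genus of $\Lambda$, and (Q2) gives an isometry $\Lambda'\to\Lambda$. It takes $x,z$ to a pair of even roots of $\Lambda$ that are distinct up to sign modulo $p$. This contradicts the minimality of $|x\cdot y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A prime $p\nmid6d$ satisfies (G1), as $s_p=\rho$. It satisfies (G2) by Prop.~\ref{prop:elliptic} or Prop.~\ref{prop:nonelliptic}. Now apply Prop.~\ref{prop:good} and Prop.~\ref{prop:denom}.
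\end{proof}

\begin{remark}\label{rem:small}
Let $d\le4$. If $\rho=4$, then $K$ has determinant $3$ or $4$, and $X$ is one of the two surfaces in Theorem~\ref{thm:cm}(a). If $\rho=3$, then $d\in\{2,4\}$. So $N$ is isotropic at all places other than $2$, and hence over $\Q$. An elliptic curve with $C\cdot N=n\Z$ gives $2n^2\mid d$, so $n=1$. Thus $X$ is a product of two curves related by an isogeny of degree $1$ or $2$. All its Seshadri constants are integers by \cite[Thm.~1]{Schmidt1}.
\end{remark}

The special role of the prime $3$ reflects the known congruence obstruction for Apollonian packings \cite{GLMWY}.

\begin{example}\label{ex:apollo}
Let $N$ have a basis of elliptic curves $C_1,C_2,C_3$ with $C_i\cdot C_j=2$ for $i\ne j$. Then $d=16$, and all roots are even. The simple roots $x_0=e$ and $x_i=(C_i,1)$ form a basis of $\Lambda$ with pairwise products $1$. They define four mutually tangent discs on the sphere at infinity of $\HH$. For each $i$, the reflection
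\[
x_i\mapsto2\sum_{j\ne i}x_j-x_i,\qquad x_j\mapsto x_j\quad(j\ne i)
\]
lies in $A$ by \eqref{eq:stab}. These four reflections generate the Apollonian packing from the four discs. Its discs have dense union, and distinct simple roots define disjoint open discs. So the packing accounts for all simple roots. Modulo $3$, the reflections permute the five vectors $x_0,\dots,x_3,-\sum x_j$, and none of these is orthogonal to $e$. Hence $3$ is not a denominator, although $3\nmid2d$.
\end{example}

\section{Self-products with complex multiplication}

We finally turn to Theorem~\ref{thm:cm}. For $X=E\times E$ we have $K=\End(E)$, and $-d$ is the discriminant of this order. The one missing ingredient is the obstruction for $d=7$. It comes from classes $L$ with $L^2=42$ and $L\cdot N\subset7\Z$. Twice such a class appears in \cite[Sect.~4]{BGS}.

\begin{proposition}\label{prop:seven}
If $\rho=4$ and $d=7$, then every simple root $(D,m)$ has $m\equiv\pm1\pmod7$.
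\end{proposition}

\begin{proof}
We use induction on $m$. Let $r=(D,m)$ be simple with $m\ge3$, and choose an elliptic curve $C$ with $D\cdot C$ minimal. As $d$ is square-free, $C\cdot N=\Z$. So $N=(\Z C+\Z F)\oplus K(-1)$ with $F^2=0$ and $C\cdot F=1$. Here $K=K_7$, the only positive definite even binary lattice of determinant $7$. For $x\in K\otimes\R$ and $h\ge0$ put
\[
[x,h]=F+x+\tfrac12(|x|^2+h^2)\,C,\quad\text{so that}\quad
[x,h]\cdot[x',h']=\tfrac12\bigl(|x-x'|^2+h^2+h'^2\bigr).
\]
Write $D=(D\cdot C)[x,h]$. Since $r\cdot(C,1)\ge0$, we have $D\cdot C\ge m>\sqrt{D^2}=(D\cdot C)h$, and so $h<1$. The classes $[k,0]$ with $k\in K$ are elliptic curves. By the choice of $C$ this gives $|x-k|^2+h^2\ge2$ for all $k\in K$.

The plane $K\otimes\R$ is tiled by lattice triangles with squared side lengths $2,4,4$ and squared circumradius $\frac87$. Take one that contains $x$, with vertices $k_1,k_2,k_3$ and circumcentre $c$. If $\lambda_i$ are the barycentric coordinates of $x$, then
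\begin{equation}\label{eq:hole}
2-h^2\le\sum\lambda_i|x-k_i|^2=\tfrac87-|x-c|^2 .
\end{equation}
Let $L=7\,[c,\sqrt{6/7}]$. Then $L^2=42$, and $L$ has product $7$ with $C$ and with the three classes $[k_i,0]$. These four classes form a basis of $N$. Hence $L\in7N^*\subset N$, where $N^*$ is the dual lattice. By \eqref{eq:hole},
\[
D\cdot L=\tfrac72(D\cdot C)\bigl(|x-c|^2+h^2+\tfrac67\bigr)\le7(D\cdot C)h^2<7m .
\]

The vector $w=(L,7)$ thus satisfies $w^2=-7$, $w\cdot\Lambda\subset7\Z$ and $r\cdot w<0$. The reflection $g(y)=y+\frac27(y\cdot w)w$ lies in $\Gamma$ and fixes the class $(L,6)$ of square $6$. This class has positive product with every simple root $(D',m')$. That is clear for $e$; for $m'=1$ we have $L\cdot D'\ge7$; and for $m'\ge3$ we have $L\cdot D'\ge\sqrt{42(m'^2-1)}>6m'$. So $g$ fixes an interior point of $P$, and $g\in A$. Therefore $gr$ is a simple root. The number $gr\cdot e=m+2\,r\cdot w$ is smaller than $m$ and congruent to $m$ modulo $7$, which completes the induction.
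\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
By Prop.~\ref{prop:denom} we only have to determine the denominators on $E\times E$, and these are odd. Case (a) is the result of \cite{BSchulz}, so let $d>4$. The identity of $E$ is a vector of norm $2$ in $K$. Hence $N$ contains $U\oplus\langle-2\rangle$, so every odd prime satisfies (G1). For the same reason $K\ne K_{12}$. By Prop.~\ref{prop:elliptic}(b), every odd prime is good if $d\ne7$, and every odd prime other than $7$ is good if $d=7$. Now Prop.~\ref{prop:good} proves (c), and together with Prop.~\ref{prop:seven} it proves (b).
\end{proof}

\end{document}
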